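\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf One formula shows that multiplicity\\[2mm]
is not a bi-Lipschitz invariant}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.}
Birbrair, Fernandes, Sampaio and Verbitsky found, in each dimension $n\geq 3$,
infinitely many bi-Lipschitz equivalent complex singularities with pairwise
distinct multiplicities. We prove their theorem, including its ambient part,
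by writing the equivalences as explicit real rational maps.
\end{quote}

\tableofcontents

\section{Introduction}

In 1971 Zariski \cite{Z} asked whether the embedded topological type of a
complex hypersurface germ determines its multiplicity. A metric analogue, for
germs of any codimension, was conjectured in \cite{BFS}: germs which are
bi-Lipschitz homeomorphic in the outer metric should have equal multiplicities.
This holds for curves \cite{PT,NP}, for surfaces \cite{BFS}, and when one of
the germs is smooth \cite{BFLS,S16}. For the present state of the hypersurface
case, which is not treated here, see \cite{S26}.

Birbrair, Fernandes, Sampaio and Verbitsky \cite{BFSV} refuted the conjecture
in every dimension $n\geq 3$. They take cones over $\C P^1\times\C P^1$ and
identify the links with $S^2\times S^3$ by the Smale--Barden classification of
5-manifolds. A diffeomorphism of links is extended radially to the cones, and
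then to the ambient space by a Lipschitz extension theorem. A second proof, due
to Fernandes, Jelonek and Sampaio \cite{FJS1}, also gives isolated singularities
and semialgebraic equivalences. It replaces the Smale--Barden theorem by
Steenrod's results on sphere bundles, the Kirby--Siebenmann finiteness theorem
for smooth structures, and the pigeonhole principle. The recent example in
\cite{FJS2} again rests on Smale's classification.

The present proof uses no topology and no extension theorem. Our
three-dimensional cones are those of \cite{FJS1}, given by the embeddings of
$\C P^1\times\C P^1$ of bidegree $(1,k)$. Their points can be written as
$q\cdot(s^k,s^{k-1}t,\dots,t^k)$, where $q$ is a quaternion, and one passes
from one cone to another by dividing by the quaternion $s^k+t^k\qj$. The idea
of this division is not new. In the language of $SU(2)$, Evslin and Kuperstein
\cite[\S2.3]{EK} used it to identify the manifold $T^{k,1}$, which is the link
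of our cone, with $S^3\times S^2$. For $k=1$ they also expressed the
$S^3$-coordinate real-linearly in the ambient coordinates \cite[(2.13)]{EK}.

What we add is formula \eqref{eq:F}, which gives the map between two cones as a
real rational map of the whole ambient space. It is homogeneous of degree one
and smooth away from the origin, so it is Lipschitz, and the links never enter
the argument. The multiplicities are found by counting monomials. The passage
to higher dimensions by products, and to ambient equivalence by two shears, is
taken from \cite{BFSV}, where the shears are credited to \cite{S16}.

\section{Quaternionic cones}

Let $\HH=\C\oplus\qj\C$ be the quaternions. We identify $\C^2$ isometrically
with $\HH$ by $(a,b)\mapsto a+\qj b$, so that complex scalars act on the right.
Below, a quaternion written to the left of a vector multiplies each of its
entries on the left.

\begin{definition}
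For $k\geq 1$, put $v_k(s,t)=(s^k,s^{k-1}t,\dots,t^k)$ and
\[
 C_k=\bigl\{\,q\,v_k(s,t)\ :\ q\in\HH,\ (s,t)\in\C^2\setminus\{0\}\,\bigr\}
 \ \subset\ \HH^{k+1}=\C^{2k+2}.
\]
\end{definition}

For $(s,t)\neq 0$, the quaternion $s^k+t^k\qj$ has conjugate
$\bar s^k-\qj\,\bar t^{\,k}$ and squared norm $|s|^{2k}+|t|^{2k}>0$.
We can therefore define
\begin{equation}\label{eq:e}
 e_k(s,t):=(s^k+t^k\qj)^{-1}\,v_k(s,t)
 =\frac{v_k(|s|^2,\bar s t)-\qj\,v_k(s\bar t,|t|^2)}{|s|^{2k}+|t|^{2k}}.
\end{equation}
The last equality follows from $\lambda^kv_k(s,t)=v_k(\lambda s,\lambda t)$,
applied to $\lambda=\bar s$ and $\lambda=\bar t$. Thus $C_k$ is also the set of
all vectors $u\,e_k(s,t)$ with $u\in\HH$ and $(s,t)\neq0$.

\begin{definition}
Let $k,l\geq 1$. For $z=(z_0,\dots,z_k)\in\HH^{k+1}$, put
\[
 \alpha=\sum_{m=1}^k|z_{m-1}|^2,\qquad
 \beta=\sum_{m=1}^k\bar z_{m-1}z_m,\qquad
 \gamma=\sum_{m=1}^k|z_m|^2.
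\]
Define $F_{kl}:\HH^{k+1}\to\HH^{l+1}$ by $F_{kl}(0)=0$ and, for $z\neq 0$,
\begin{equation}\label{eq:F}
 F_{kl}(z)=(z_0+z_k\qj)\,
 \frac{v_l(\alpha,\beta)-\qj\,v_l(\bar\beta,\gamma)}{\alpha^l+\gamma^l}.
\end{equation}
\end{definition}

Here $\beta$ is a quaternion, which commutes with the real numbers
$\alpha,\gamma\geq 0$. The denominator is positive because
$\alpha+\gamma\geq|z|^2$.

\begin{proposition}\label{prop:F}
The map $F_{kl}$ is Lipschitz on all of $\HH^{k+1}$, and
\begin{equation}\label{eq:key}
 F_{kl}\bigl(u\,e_k(s,t)\bigr)=u\,e_l(s,t)
 \qquad\text{for all } u\in\HH,\ (s,t)\in\C^2\setminus\{0\}.
\end{equation}
In particular, $F_{kl}$ and $F_{lk}$ restrict to mutually inverse bijections
between $C_k$ and $C_l$.
\end{proposition}

\noindent{\bf Proof. Step 1:}
The map $F=F_{kl}$ is smooth outside $0$, and $F(rz)=rF(z)$ for real $r>0$,
since the fraction in \eqref{eq:F} is unchanged by $z\mapsto rz$. Hence $F$ is
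continuous at $0$, and $DF(rz)=DF(z)$ for $z\neq 0$. So $\|DF\|$ is bounded by
its maximum $L$ on the unit sphere. The mean value inequality gives
$|F(z)-F(z')|\leq L|z-z'|$ when the segment $[z,z']$ avoids $0$, and
continuity gives it for all $z,z'$.

\medskip
\noindent{\bf Step 2:}
In proving \eqref{eq:key} we may assume $u\neq 0$. Write
$z=u\,e_k(s,t)=q\,v_k(s,t)$, where $q=u(s^k+t^k\qj)^{-1}$. The first factor in
\eqref{eq:F} is
\[
 z_0+z_k\qj=q(s^k+t^k\qj)=u.
\]
For $1\leq m\leq k$ we have $z_{m-1}=p_ms$ and $z_m=p_mt$, where
$p_m=qs^{k-m}t^{m-1}$. Therefore $\bar z_{m-1}z_m=\bar s\,|p_m|^2\,t$, and
\[
 (\alpha,\beta,\gamma)=c\,\bigl(|s|^2,\ \bar st,\ |t|^2\bigr),
 \qquad c=\sum_{m=1}^k|p_m|^2>0.
\]
The real number $c^l$ cancels from the fraction in \eqref{eq:F}. By
\eqref{eq:e}, what remains is $e_l(s,t)$. \qed

\section{Multiplicity of the cones}

The {\bf multiplicity} $\mult(Y,0)$ of a variety $Y$ at $0$ is the
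Hilbert--Samuel multiplicity of the maximal ideal
$\mathfrak m\subset\mathcal O_{Y,0}$. If $Y$ is an affine cone with graded
coordinate ring $\bigoplus_d R_d$, then
$\mathfrak m^d/\mathfrak m^{d+1}\cong R_d$. So, for $n\geq2$ and $\mu>0$, the
cone has dimension $n$ and multiplicity $\mu$ exactly when
\begin{equation}\label{eq:hilb}
 \dim R_d=\mu\,\frac{d^{\,n-1}}{(n-1)!}+O(d^{\,n-2}).
\end{equation}
The following computation is standard.

\begin{proposition}\label{prop:mult}
For $n\geq 3$, the set $C_k\times\C^{n-3}$ is an irreducible complex algebraic
cone of dimension $n$, with multiplicity $2k$ at the origin.
\end{proposition}

\noindent{\bf Proof. Step 1:}
If $q=a+\qj b$, the complex coordinates of $q\,v_k(s,t)$ are
\[
 a\,s^{k-m}t^m,\qquad b\,s^{k-m}t^m\qquad(0\leq m\leq k).
\]
These are all the monomials of bidegree $(1,k)$ in $(a,b;s,t)$. They define a
morphism $\C P^1\times\C P^1\to\C P^{2k+1}$. Its image is an irreducible
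projective variety, and $C_k$ is the affine cone over it.

\medskip
\noindent{\bf Step 2:}
The coordinate ring of $C_k$ is the subring of $\C[a,b,s,t]$ generated by these
monomials. Their $d$-fold products are all the monomials of bidegree $(d,kd)$,
so $\dim R_d=(d+1)(kd+1)$. This is \eqref{eq:hilb} with $n=3$ and $\mu=2k$.
Multiplying a cone by $\C$ replaces $\dim R_d$ by $\sum_{m\leq d}\dim R_m$.
In \eqref{eq:hilb}, this raises $n$ by one and preserves $\mu$. \qed

\section{Lipschitz equivalence of singularities}

All subsets of $\C^N$ carry the {\bf outer metric}, that is, the restriction of
the Euclidean distance.

\begin{definition}
Two germs $(Y,0)$ and $(Y',0)$ are {\bf bi-Lipschitz equivalent} if there is a
germ of a homeomorphism $(Y,0)\to(Y',0)$ which is Lipschitz and has a Lipschitz
inverse. When both lie in $\C^N$, they are {\bf ambient bi-Lipschitz
equivalent} if a germ of such a homeomorphism $(\C^N,0)\to(\C^N,0)$ takes $Y$
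onto $Y'$.
\end{definition}

We can now prove the main theorem of \cite{BFSV}.

\begin{theorem}\label{thm:main}
Let $n\geq 3$. There are complex algebraic varieties $Y_i\subset\C^{n_i+1}$,
$i\in\Z$, of dimension $n$, with the following properties whenever $i\neq j$.
\begin{itemize}
\item[(a)] The germs $(Y_i,0)$ and $(Y_j,0)$ are bi-Lipschitz equivalent, and
$\mult(Y_i,0)\neq\mult(Y_j,0)$.
\item[(b)] There are complex algebraic varieties
$Z_{ij},\widetilde Z_{ij}\subset\C^{n_i+n_j+2}$ of dimension $n$ whose germs at
$0$ are ambient bi-Lipschitz equivalent, while
\[
 \mult(Z_{ij},0)=\mult(Y_i,0)\neq\mult(Y_j,0)=\mult(\widetilde Z_{ij},0).
\]
\end{itemize}
\end{theorem}

\noindent{\bf Proof.}
Choose distinct positive integers $k_i$, $i\in\Z$, and put
\[
 Y_i=C_{k_i}\times\C^{n-3}\subset\C^{n_i+1},\qquad n_i=2k_i+n-2.
\]
By Proposition \ref{prop:mult}, $Y_i$ has dimension $n$ and multiplicity
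$2k_i$. By Proposition \ref{prop:F}, the maps
\[
 f=F_{k_ik_j}\times\id:\C^{n_i+1}\to\C^{n_j+1},\qquad
 g=F_{k_jk_i}\times\id:\C^{n_j+1}\to\C^{n_i+1}
\]
are Lipschitz, send $0$ to $0$, and restrict to mutually inverse bijections
between $Y_i$ and $Y_j$. This proves (a).

For (b), take the copies $Z_{ij}=Y_i\times\{0\}$ and
$\widetilde Z_{ij}=\{0\}\times Y_j$ of $Y_i$ and $Y_j$ in
$\C^{n_i+1}\times\C^{n_j+1}$. The shears
\[
 A(x,y)=(x,\ y+f(x)),\qquad B(x,y)=(x-g(y),\ y)
\]
fix the origin. They are bi-Lipschitz, since their inverses are obtained by
changing the signs of $f$ and $g$. For $x\in Y_i$ we have
\[
 B(A(x,0))=\bigl(x-g(f(x)),\ f(x)\bigr)=(0,f(x)),
\]
so $B\circ A$ maps $Z_{ij}$ onto $\widetilde Z_{ij}$. \qed

\begin{remark}
All the maps above are global and semialgebraic. The same formula also gives
isolated singularities in every dimension $n\geq 3$, whose existence was first
proved in \cite{FJS1}. In place of $C_k\times\C^{n-3}$, take
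\[
 C_k'=\bigl\{\,(u\,e_k(s,t),\ sw,\ tw)\ :\
 u\in\HH,\ w\in\C^{n-3},\ (s,t)\in\C^2\setminus\{0\}\,\bigr\}.
\]
This is the affine cone over the rational normal scroll $S(k,k,1,\dots,1)$,
where $1$ is repeated $n-3$ times. A scroll $S(a_1,\dots,a_r)$ with all
$a_m\geq1$ is smooth of dimension $r$ and degree $\sum a_m$ (see \cite{EH}).
Hence $C_k'$ has dimension $n$ and an isolated singularity of multiplicity
$2k+n-3$.

For $(z,\xi,\eta)\in\HH^{k+1}\times\C^{n-3}\times\C^{n-3}$, define
$F'_{kl}(z,\xi,\eta)$ by \eqref{eq:F}, after adding $|\xi|^2$,
$\sum_m\bar\xi_m\eta_m$ and $|\eta|^2$ to $\alpha$, $\beta$ and $\gamma$
respectively, and put $F'_{kl}(0)=0$. The proof of Proposition \ref{prop:F}
applies with $c+|w|^2$ in place of $c$; this number is positive at every
nonzero point of $C_k'$. It shows that
$(z,\xi,\eta)\mapsto(F'_{kl}(z,\xi,\eta),\xi,\eta)$ is Lipschitz and sends
$(u\,e_k(s,t),sw,tw)$ to $(u\,e_l(s,t),sw,tw)$. With these maps as $f$ and $g$,
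the proof of Theorem \ref{thm:main} gives (a) and (b) for the cones $C'_{k_i}$.
\end{remark}

\end{document}
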